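# A short elementary proof of the lower bound for alternating number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landesman, Lemke Oliver and Thorne proved that every number field has $\gg X^{1/8+O(1/n)}$ extensions of degree $n$ with Galois group $A_n$ and discriminant at most $X$. We give a short proof of their theorem, with a larger exponent in every degree. The proof uses no Hilbert irreducibility, no geometric monodromy, no successive minima and no upper bound for the number of fields. The main observation is that polynomials which are congruent modulo a large prime $q$, and whose roots have size $O(q)$, define each field only a bounded number of times.

## 1. Introduction

Fix a number field $K$ of degree $d$. Let $N_{n,K}(A_n;X)$ count the degree $n$ extensions $L/K$, up to $K$-isomorphism, whose Galois closure has group $A_n$ and whose relative discriminant has norm at most $X$. For a quadratic extension $E/K$, let $N_{n,K}(S_n,E;X)$ be the same count for $S_n$-extensions whose Galois closure contains $E$.

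**Previous results.** Malle's conjecture [Ma] predicts $N_{n,K}(A_n;X)=X^{1/2+o(1)}$. Pierce, Turnage-Butterbaugh and Wood [PTW] proved
$$N_{n,\mathbb Q}(A_n;X)\gg X^{(1-2/n!)/(4n-4)-\epsilon}.$$
The best general bound I know of is due to Landesman, Lemke Oliver and Thorne [LLT, Theorem 1.1]. For every $K$ and every $n\ge 6$ with $n\neq 7$,
$$
N_{n,K}(A_n;X)\gg
\begin{cases}
X^{\frac{(n-4)(n^2-4)}{8(n^3-n^2)}} & n\text{ even},\\[2pt]
X^{\frac{(n-7)(n+2)}{8n^2}} & n\text{ odd}.
\end{cases}
\tag{1}
$$
They prove the same bound for $N_{n,K}(S_n,E;X)$ [LLT, Theorem 1.3]. I know of no other proof of (1).

**Theorem.** *Let $n\ge4$, let $K$ be a number field and let $E/K$ be a quadratic extension. As $X\to\infty$, both $N_{n,K}(A_n;X)$ and $N_{n,K}(S_n,E;X)$ are $\gg X^{\theta_n}$, where*
$$
\theta_n=\frac{n-2}{8(n-1)}\quad(n\text{ even}),\qquad
\theta_n=\frac{n-3}{8n}\quad(n\text{ odd}).
$$

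This strictly improves (1). For even $n$, the exponent in (1) is $\theta_n\cdot(n^2-2n-8)/n^2$. For odd $n$, it is $\theta_n-(n+7)/(4n^2)$. The theorem also covers $n=7$.

It is not the best known bound in every special case. Better bounds are known over $\mathbb Q$ for $n=4$ [Ba] and $n=5$ [PTW]. Also, [LLT, Proposition 3.9] gives an exponent exceeding $\theta_n$ by at most $1/(n^2-n)$, assuming an upper bound on $N_{n,K}(A_n;X)$ that is known for large $n$.

**What is new.** Like [LLT], we follow the strategy of Ellenberg and Venkatesh [EV] of counting polynomials with bounded roots, and we use Hilbert's polynomials [Hi]. We write these in one formula for both parities (§3). We replace the two hard steps of [LLT], as follows.

1. *Passing from polynomials to fields.* In [LLT] this uses Minkowski's second theorem, the bound of [BST+] on the last successive minimum of a ring of integers, Schmidt's upper bound [Sc] on the number of fields, and partial summation. Here it is Lemma 1, a pigeonhole argument modulo one prime.

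2. *Determining the Galois group.* In [LLT] this uses a monodromy computation over $\mathbb C(t)$ for each parity, and a Hilbert irreducibility theorem for boxes with unequal sides. Here a few fixed congruences force the group of every polynomial we count (§4). This way of forcing a Galois group is classical; compare van der Waerden's construction of polynomials with group $S_n$.

Besides basic algebraic number theory, we use three elementary facts.

- Bertrand's postulate: for $Y\ge 2$ there is a prime in $(Y/2,Y]$.
- Schur's variant of Euclid's argument: infinitely many primes divide some value at an integer of a given nonconstant polynomial in $\mathbb Z[t]$.
- Jordan's theorem: a primitive subgroup of $S_n$ that contains a $3$-cycle contains $A_n$ [Wi, Theorem 13.3].

For an algebraic number $\alpha$, write $\|\alpha\|$ for the largest absolute value of its conjugates over $\mathbb Q$.

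## 2. Congruent polynomials rarely define the same field

**Lemma 1.** *Let $C>0$ and let $F_0\in\mathcal O_K[x]$ be monic of degree $n$. Let $q$ be a rational prime that is unramified in $K$ and coprime to $\operatorname{Disc}F_0$. Consider the monic irreducible $F\in\mathcal O_K[x]$ of degree $n$ such that $F\equiv F_0\pmod q$ and every root $\alpha$ of $F$ has $\|\alpha\|\le Cq$.*

*Any extension $L/K$ is isomorphic to $K[x]/(F)$ for at most $B$ of these $F$, where $B$ depends only on $n$, $d$ and $C$.*

*Proof.* Suppose $L\cong K[x]/(F)$ for some such $F$. Since $\operatorname{Disc}F\equiv\operatorname{Disc}F_0\pmod q$, the prime $q$ is unramified in $L$. So $\mathcal O_L/q\mathcal O_L$ is a product of at most $nd$ fields, and $F_0$ has at most $n^{nd}$ roots in this ring.

Each $F$ that defines $L$ is the minimal polynomial of some $\alpha\in\mathcal O_L$ with $\|\alpha\|\le Cq$. As $F_0(\alpha)\equiv F(\alpha)=0\pmod q$, these $\alpha$ lie in at most $n^{nd}$ classes modulo $q$.

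If $\alpha$ and $\alpha'$ lie in the same class, then $\gamma=(\alpha'-\alpha)/q$ is an algebraic integer of degree at most $nd$ with $\|\gamma\|\le2C$. Its minimal polynomial over $\mathbb Q$ has bounded degree and bounded integer coefficients. So $\gamma$ lies in a finite set depending only on $nd$ and $C$, and each class contains boundedly many $\alpha$. ∎

## 3. Hilbert's polynomials

Write $n=2m+e$ with $e\in\{0,1\}$ and $m\ge2$. Fix a nonzero $\delta\in\mathcal O_K$ and put $\eta=(-1)^m\delta$. As in [LLT], we take $\delta=1$ to count $A_n$-extensions, and we take $\delta$ with $E=K(\sqrt\delta)$ to count $S_n$-extensions. Implied constants depend only on $K$, $n$ and $\delta$.

For $u=(u_1,\dots,u_m)\in K^m$, put $t=u_m$ and
$$
H(x)=x^{m-1}+u_1x^{m-2}+\dots+u_{m-1}+2e\,u_{m-1}x^{-1}.
\tag{2}
$$
The coefficients of $x^{-2}$ and $x^{-1}$ in $H^2$ both equal $4eu_{m-1}^2$, so $(x-1)H^2$ has no $x^{-1}$ term. Hence there is a unique Laurent polynomial $\phi$ with
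$$
\phi'(x)=2m\,(x-1)H(x)^2,\qquad \phi(1)=\eta t^2 .
\tag{3}
$$
Define
$$f_u(x)=x^e\phi(x).$$
The following properties are read off from (2) and (3).

- $f_u$ is a monic polynomial of degree $n$. If $e=1$, then $f_u(0)=8mu_{m-1}^2$.
- The coefficients of $n!\,f_u$ are polynomials over $\mathcal O_K$ in $u$, of degree at most $2$.
- $f_u$ determines $H$ and $t^2$, so the map $u\mapsto f_u$ is at most two-to-one.

**Lemma 2.** *If $f_u$ is irreducible over $K$, then $\operatorname{Disc}f_u\in\delta K^{\times2}$.*

*Proof.* Let $\alpha$ be a root and let $\operatorname{Nm}$ be the norm from $K(\alpha)$ to $K$. Since $n(n-1)/2\equiv m\pmod 2$ and $\phi(\alpha)=0$,
$$
\operatorname{Disc}f_u=(-1)^m\operatorname{Nm}f_u'(\alpha),\qquad
f_u'(\alpha)=2m\alpha^e\cdot(\alpha-1)\cdot H(\alpha)^2 .
$$
The norm of $2m\alpha^e$ is $(2m)^n$ if $e=0$. It is $-(2m)^nf_u(0)=-(2m)^{n+1}(2u_{m-1})^2$ if $e=1$. In both cases it is $(-1)^e$ times a square. Also $\operatorname{Nm}(\alpha-1)=(-1)^nf_u(1)=(-1)^e\eta t^2$. So the discriminant, which is nonzero, is $(-1)^m\eta=\delta$ times a square. ∎

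## 4. Forcing the Galois group

When $f_u$ is separable, let $G_u\subseteq S_n$ be its Galois group over $K$. Congruences modulo powers of a prime $\mathfrak p$ of $K$ are taken in the local ring at $\mathfrak p$.

**Lemma 3.** *Let $k$ be odd with $3\le k\le n$. For infinitely many primes $\mathfrak p$ of $K$, there is a residue class of $u\in\mathcal O_K^m$ modulo $\mathfrak p^2$ on which $f_u$ is separable and $G_u$ contains a $k$-cycle.*

*Proof.* We arrange that $f_u$ has an Eisenstein factor of degree $k$ at $\mathfrak p$.

*Choice of $H$.* Write $k=2j+1$, put $b=-2j/(n-2j)$, and take
$$
H=x^{-e}h,\qquad h=(x-1)^{m-1+e-j}(x-b)^j .
$$
This has the form (2). For $e=0$ that is clear. For $e=1$ we need $h(0)=2h'(0)$, and indeed $h'(0)/h(0)=-(m-j)-j/b=1/2$. With this $H$ and $f=x^e\phi$, equation (3) gives
$$
x^ef'-ef=x^{2e}\phi'=2m\,(x-1)^{n+e-k}(x-b)^{k-1}.
\tag{4}
$$
The rational number $c=\phi(b)-\phi(1)$ does not depend on $t$. It is nonzero. Otherwise the degree $n$ polynomial $x^e(\phi-\phi(1))$ would vanish to order $n+e-k+1$ at $1$ and to order $k$ at $b$, giving more than $n$ zeros.

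*Choice of $\mathfrak p$ and $t$.* Apply Schur's fact to $\operatorname{Nm}_{K/\mathbb Q}(\eta t^2+c)$ with denominators cleared. This gives infinitely many $\mathfrak p$ such that $v_{\mathfrak p}(\eta t^2+c)>0$ for some $t\in\mathcal O_K$. Discard the finitely many at which one of $n!$, $\eta$, $c$ is not a unit. Then $t$, $b$ and $b-1=-n/(n-2j)$ are units at $\mathfrak p$. Since $2\eta t$ is a unit, adding a uniformizer to $t$ if necessary makes $v_{\mathfrak p}(\eta t^2+c)=1$. For this $t$,
$$
f(1)=\eta t^2\ \text{ is a unit},\qquad f(b)=b^e(\eta t^2+c)\ \text{ has valuation }1 .
$$
By (4), a multiple root of $f$ modulo $\mathfrak p$ must be $1$ or $b$, and $1$ is not a root. The root $b$ has multiplicity exactly $k$, again by (4), because the residue characteristic exceeds $n$.

*The cycle.* Let $u$ be congruent modulo $\mathfrak p^2$ to the $\mathfrak p$-integral parameters just chosen, so that $f_u\equiv f\pmod{\mathfrak p^2}$. Hensel's lemma gives a monic factorization $f_u=g_1g_2$ over $K_{\mathfrak p}$, where $g_1\equiv(x-b)^k$ and the reduction of $g_2$ is separable and nonzero at $b$. Since $v_{\mathfrak p}(f_u(b))=1$, the polynomial $g_1(x+b)$ is Eisenstein.

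Over the maximal unramified extension of $K_{\mathfrak p}$, therefore, $g_1$ is irreducible and $g_2$ splits into distinct linear factors. So $f_u$ is separable, and the inertia group permutes $k$ roots transitively and fixes the rest. Its order divides $k!$, so it is tame and hence cyclic. A generator is a $k$-cycle. ∎

**Proposition 4.** *There are $a\in\mathcal O_K^m$ and an integer $M\ge1$ such that, for every $u\in a+M\mathcal O_K^m$, the polynomial $f_u$ is irreducible and $G_u\supseteq A_n$.*

*Proof.* Impose the conditions of Lemma 3 for all odd $k$ with $3\le k\le n$, at distinct primes. If $n$ is odd, then $G_u$ contains an $n$-cycle and so is transitive.

If $n$ is even, add one condition at a new prime $\mathfrak p\nmid n!\,\eta$. Taking $H=(x-1)^{m-1}$ and $v_{\mathfrak p}(t)=1$ gives the polynomial $(x-1)^n+\eta t^2$. Require $u$ to be congruent to these parameters modulo $\mathfrak p^3$. A root $\alpha\in K$ of $f_u$ would be $\mathfrak p$-integral with $n\,v_{\mathfrak p}(\alpha-1)=2$, which is impossible. So $G_u$ fixes no root. As it contains an $(n-1)$-cycle, it is transitive.

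By the Chinese remainder theorem, all these conditions hold on some class $a+M\mathcal O_K^m$. For $u$ in this class, let $\sigma\in G_u$ be a $(2m-1)$-cycle. In any block system for $G_u$, let $\Delta$ be a block containing a fixed point of $\sigma$. Then $\sigma\Delta=\Delta$, so either $|\Delta|\ge2m>n/2$, or $\Delta$ consists of fixed points of $\sigma$ and $|\Delta|\le1+e$. Since $|\Delta|$ divides $n=2m+e$, it equals $n$ or $1$. Thus $G_u$ is primitive. It contains a $3$-cycle, so it contains $A_n$ by Jordan's theorem. ∎

## 5. Proof of the theorem

Fix $a$ and $M$ as in Proposition 4. To clear denominators, put $F_u(x)=(n!)^nf_u(x/n!)$. This polynomial is monic, and its coefficients are polynomials in $u$ over $\mathcal O_K$. Let $q$ be a prime large enough to be unramified in $K$ and coprime to $\operatorname{Disc}F_a\ne0$. Consider the vectors $u$ with
$$
u_i=a_i+Mq\,z_i,\qquad z_i\in\mathcal O_K,\quad \|z_i\|\le q^{\,i-1}\qquad(1\le i\le m).
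\tag{5}
$$
For $T\ge1$, integer combinations of an integral basis give $\gg T^d$ elements $z\in\mathcal O_K$ with $\|z\|\le T$. Since $u\mapsto F_u$ is at most two-to-one, (5) gives $\gg q^{dm(m-1)/2}$ distinct polynomials $F_u$. All of them are congruent to $F_a$ modulo $q$.

By Proposition 4, each $F_u$ is irreducible and its Galois group contains $A_n$. By Lemma 2, the group is $A_n$ if $\delta=1$. If $E=K(\sqrt\delta)$ is quadratic, the group is $S_n$ and the splitting field contains $E$.

Next we bound the roots, measuring sizes by $\|\cdot\|$. By (5), $u_i=O(q^i)$, so the coefficient of $x^{m-1-i}$ in $H$ is $O(q^i)$. By (3), the coefficient of $x^{2m-i}$ in $\phi$ is then $O(q^i)$ for $i\ne2m$. The constant term of $\phi$ has degree at most $2$ in $u$, so it is $O(q^{2m})$. Thus the coefficient of $x^{n-i}$ in $F_u$ is $O(q^i)$ for every $i$.

The complex roots of $x^n+c_1x^{n-1}+\dots+c_n$ have absolute value at most $2\max_i|c_i|^{1/i}$. Hence every root $\alpha$ of $F_u$ has $\|\alpha\|\le Cq$, with $C$ independent of $q$ and $u$. The relative discriminant of $K[x]/(F_u)$ divides $\operatorname{Disc}F_u$, so its norm is at most $(2Cq)^{dn(n-1)}$.

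By Lemma 1 with $F_0=F_a$, each field arises from $O(1)$ of these polynomials. We therefore have $\gg q^{dm(m-1)/2}$ pairwise non-isomorphic extensions of the required type.

Given a large $X$, put $Y=X^{1/(dn(n-1))}/(2C)$ and choose the prime $q$ in $(Y/2,Y]$. All these extensions then have discriminant of norm at most $X$, and their number is
$$
\gg X^{\frac{m(m-1)}{2n(n-1)}}=X^{\theta_n}.\qquad ∎
$$

## References

[Ba] A. M. Baily, *On the density of discriminants of quartic fields*, J. Reine Angew. Math. 315 (1980), 190–210.

[BST+] M. Bhargava, A. Shankar, T. Taniguchi, F. Thorne, J. Tsimerman and Y. Zhao, *Bounds on 2-torsion in class groups of number fields and integral points on elliptic curves*, J. Amer. Math. Soc. 33 (2020), 1087–1099.

[EV] J. S. Ellenberg and A. Venkatesh, *The number of extensions of a number field with fixed degree and bounded discriminant*, Ann. of Math. (2) 163 (2006), 723–741.

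[Hi] D. Hilbert, *Ueber die Irreducibilität ganzer rationaler Functionen mit ganzzahligen Coefficienten*, J. Reine Angew. Math. 110 (1892), 104–129.

[LLT] A. Landesman, R. J. Lemke Oliver and F. Thorne, *Improved lower bounds for the number of fields with alternating Galois group*, arXiv:1910.09960.

[Ma] G. Malle, *On the distribution of Galois groups, II*, Experiment. Math. 13 (2004), 129–135.

[PTW] L. B. Pierce, C. L. Turnage-Butterbaugh and M. M. Wood, *An effective Chebotarev density theorem for families of number fields, with an application to $\ell$-torsion in class groups*, Invent. Math. 219 (2020), 701–778.

[Sc] W. M. Schmidt, *Number fields of given degree and bounded discriminant*, Astérisque 228 (1995), 189–195.

[Wi] H. Wielandt, *Finite Permutation Groups*, Academic Press, 1964.
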